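\documentclass[reqno,12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{notation}{Notation}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\phi}{\varphi}
\newcommand{\e}{\mathrm{e}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
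\newcommand{\hh}{\underline{\mathbf{h}}}
\newcommand{\Li}{\mathrm{Li}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\da}{\,\mathrm{d}\alpha}

\title[Prime values of polynomials: a short proof]
{A short proof of the Destagnol--Sofos theorem on prime values of polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Destagnol and Sofos proved the Bateman--Horn asymptotic for a polynomial in half as many variables as Birch's theorem requires. We give a short proof of their result, with the same error term. The only analytic input not proved here is the Siegel--Walfisz theorem. In particular, we need no minor arc estimate for sums over primes, no bounds of Deligne or Browning--Heath-Brown, and no singular integral. We also recover their theorems on the Hasse principle for norm equations and on square-free values.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
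\tableofcontents

\section{Introduction}

\subsection{Norm equations and rational points}
Fix cyclic number fields $K_1,\dots,K_r$ of degrees $d_1,\dots,d_r$ and a form $f\in\Q[t_1,\dots,t_n]$. After a choice of basis in each $K_i$, the conditions
\begin{equation}\label{eq:X}
0\neq f(\bt)=\mathrm N_{K_1/\Q}(\bx_1)=\cdots=\mathrm N_{K_r/\Q}(\bx_r)
\end{equation}
define a smooth variety $X$ over $\Q$. One can look for rational points on $X$ in the fibres above those $\bt$ for which $f(\bt)$ is essentially a prime. This idea goes back to Hasse. It was developed under Schinzel's hypothesis by Colliot-Th\'el\`ene and Sansuc~\cite{CTS}, and unconditionally for split polynomials by Harpaz, Skorobogatov and Wittenberg~\cite{HSW}. Destagnol and Sofos~\cite{DS} carried it out for forms in many variables.

For a polynomial $f$ of degree $d\geq2$ in $n$ variables, let $f_0$ be its homogeneous part of degree $d$ and let $\sigma_f$ be the dimension of $\{\bx\in\CC^n:\nabla f_0(\bx)=\mathbf 0\}$. If $d=1$ we define $f_0$ in the same way and put $\sigma_f=0$. Our basic assumption is
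\begin{equation}\label{eq:hyp}
n-\sigma_f>(d-1)2^{d-1}.
\end{equation}
The next two statements contain \cite[Th.~1.1 and Cor.~1.2]{DS}.

\begin{theorem}\label{thm:hasse}
If $f$ is a form of degree $d\geq1$ satisfying \eqref{eq:hyp}, then the Hasse principle and weak approximation hold for $X$. The set $X(\Q)$ is either empty or Zariski dense.
\end{theorem}

\begin{corollary}\label{cor:model}
The same conclusions hold for every smooth proper model $V$ of $X$.
\end{corollary}

Allowing $f(\bt)=0$ in \eqref{eq:X} adds only a subvariety of smaller dimension, so it does not change the models $V$.

\subsection{Prime values of polynomials}
For $f\in\Z[x_1,\dots,x_n]$, a box $\cB\subset\R^n$ and an integer $q\geq1$, put
\[
\pi_f(\cB):=\#\{\bx\in\Z^n\cap\cB:f(\bx)\text{ is a positive prime}\},
\qquad
\Li_f(\cB):=\int_{\cB}\frac{\mathrm d\bx}{\log f_0(\bx)},
\]
\[
\rho(q):=q^{-n}\#\{\bx\in(\Z/q\Z)^n:f(\bx)=0\}.
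\]
The integral is used only when $f_0>1$ on the box. Theorem~\ref{thm:hasse} follows from the main theorem of Destagnol and Sofos \cite[Th.~1.3]{DS}, whose proof it is our purpose to simplify.

\begin{theorem}\label{thm:main}
Let $f\in\Z[x_1,\dots,x_n]$ be a polynomial of degree $d\geq1$ satisfying \eqref{eq:hyp}, and let $\cB\subset\R^n$ be a non-empty compact box on which $f_0$ is positive. For every $A>0$ and all sufficiently large $P$,
\[
\pi_f(P\cB)=\Bigg(\prod_p\frac{1-\rho(p)}{1-1/p}\Bigg)\Li_f(P\cB)
+O_{A,\cB,f}\bigg(\frac{P^n}{(\log P)^A}\bigg).
\]
The product converges absolutely.
\end{theorem}

In \cite{DS} it is also assumed that $f$ is irreducible and that $n-\sigma_f\geq4$. We use neither assumption; the second is a restriction only when $d\leq2$.

Theorem~\ref{thm:main} is a case of the conjecture of Bateman and Horn~\cite{BH} in several variables. Far fewer variables suffice for some polynomials related to norm forms, as in the work of Friedlander--Iwaniec~\cite{FI}, Heath-Brown~\cite{HB01} and Maynard~\cite{May}. Destagnol and Sofos~\cite{DS2} later treated general arithmetic functions at the values of a non-singular form. That work starts from Birch's asymptotic formula~\cite{Birch} and requires $n>(d-1)2^d$. Diao and Wurzinger~\cite{DW} have recently lowered the number of variables in Birch's theorem by a new differencing argument, which uses Deligne's bound. We do not pursue such improvements here.

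The proof in \cite{DS} divides the circle into three ranges. The minor arcs are treated by Birch's Weyl-type estimate, Cauchy's inequality and Parseval's identity. An intermediate range calls for the Vinogradov--Vaughan estimate for sums over primes, and for bounds on complete sums due to Deligne and to Browning and Heath-Brown. On the major arcs both exponential sums are evaluated. This produces a singular integral, which is then identified with $\Li_f$ by a series expansion and a regularised Fourier inversion.

We keep the treatment of the minor arcs. Most of the rest is removed by two observations.
\begin{enumerate}
\item Birch's estimate loses only a power of $\log P$. The minor arc argument therefore remains valid down to denominators of logarithmic size, where the Siegel--Walfisz theorem applies. The intermediate range disappears, together with the three results quoted for it.
\item We subtract a model from the primes before using the circle method. The difference has a small exponential sum on the major arcs, so the trivial bound for the sum attached to $f$ suffices there. The model is summed over the values of $f$ by splitting into residue classes, and $\Li_f$ appears directly as a Riemann sum.
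\end{enumerate}

The tools themselves are known, and our contribution is this way of combining them. The model is a truncation of Hardy's Ramanujan expansion~\cite{Hardy}, used by Heath-Brown~\cite{HB85} in the ternary Goldbach problem. Proposition~\ref{prop:weyl} is Birch's estimate \cite[Lem.~4.3]{Birch}; versions with a logarithmic loss were given by Browning and Prendiville \cite[Lem.~3.3]{BP} and by Liu and Zhao \cite[\S3]{LZ}. We prove it in full, so that no work is left in a citation. In doing so we avoid successive minima by using the key idea of Bernert's proof \cite[\S6]{Bernert} of Davenport's shrinking lemma. The whole proof of Theorem~\ref{thm:main} is in \S\ref{s:main}, which does not depend on \S\ref{s:hasse} or \S\ref{s:sqfree}.

\subsection{Square-free values of polynomials}
The same estimate gives a short proof of the remaining theorem of Destagnol and Sofos \cite[Th.~1.5]{DS}.

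\begin{theorem}\label{thm:sqfree}
Let $f\in\Z[x_1,\dots,x_n]$ have degree $d\geq1$, with $n-\sigma_f>\frac13(d-1)2^d$. There is $\beta=\beta(f)>0$ such that, for every box $\cB$ of positive volume and all $P\geq2$,
\[
\#\{\bx\in\Z^n\cap P\cB:f(\bx)\text{ is square-free}\}
=\vol(\cB)P^n\prod_p\big(1-\rho(p^2)\big)+O_{f,\cB}(P^{n-\beta}).
\]
\end{theorem}

Here the choice of exponents in H\"older's inequality is taken from \cite{DS}. The moment bound that we prove in \S\ref{s:sqfree} is a crude form of those of Br\"udern, Granville, Perelli, Vaughan and Wooley~\cite{BGPVW} and Keil~\cite{Keil}.

\begin{notation}
A box is a product of bounded intervals, and sums over vectors run over integer vectors. We write $|\bx|$ for the maximum norm and $\|\bx\|$ for the distance in this norm to the nearest integer vector. We put $\e(z):=\exp(2\pi iz)$ and $L:=\log P$. The letter $p$ denotes a prime, $\nu_p$ is the $p$-adic valuation, and
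\[
c_q(m):=\sum_{a\in(\Z/q\Z)^\times}\e(am/q)
\]
is Ramanujan's sum. Implied constants may depend on $f$, on $\cB$ and on the fixed parameters $A,C,\lambda,s,\varepsilon$. The value of $\varepsilon>0$ may change from one occurrence to the next.
\end{notation}

\section{The proof of Theorem~\ref{thm:hasse}}\label{s:hasse}

In this section we assume Theorem~\ref{thm:main}. The argument is the fibration method of \cite{CTS,HSW,DS}.

\subsection{A preliminary lemma}

\begin{lemma}\label{lem:approx}
Let $f$ be as in Theorem~\ref{thm:hasse} and let $D\geq1$ be an integer. Let $\Sigma$ be a finite set of places containing $\infty$, the primes $p\leq d$, and the primes at which some non-zero coefficient of $f$ is not a unit. For $v\in\Sigma$ let $\bt_v\in\Q_v^n$ satisfy $f(\bt_v)\neq0$. Then there is $\bt\in\Q^n$, arbitrarily close to every $\bt_v$, such that $D\mid\nu_p(f(\bt))$ for all $p\notin\Sigma$ with at most one exception.
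\end{lemma}

\begin{proof}
Scaling by a product of primes in $\Sigma$, we may assume that $\bt_p\in\Z_p^n$ for $p\in\Sigma$. Let $M$ be a large power of the product of these primes, and choose $\ba\in\Z^n$ with $\ba\equiv\bt_p\bmod M\Z_p^n$ for $p\in\Sigma$. Put
\[
c:=\pm\prod_{p\in\Sigma}p^{\nu_p(f(\bt_p))},
\qquad
F(\by):=f(\ba+M\by)/c,
\]
where $c$ has the sign of $f(\bt_\infty)$. Then $F_0=M^df/c$, so $F$ satisfies \eqref{eq:hyp}.

If $p\in\Sigma$ and $M$ is large enough, all coefficients of $F-f(\bt_p)/c$ lie in $p\Z_p$. Thus $F$ is $p$-integral and reduces to a non-zero constant modulo $p$. If $p\notin\Sigma$, then $F$ is $p$-integral and its reduction is a non-zero polynomial of degree $d<p$, which cannot vanish on all of $\mathbb F_p^n$. Hence $F\in\Z[\by]$, and its Euler product in Theorem~\ref{thm:main} is positive.

Let $\cB$ be a small closed cube centred at $\bt_\infty/M$, so that $F_0>0$ on $\cB$. Take $P=u^D$ for a large integer $u\equiv1\bmod M$. Since $\Li_F(P\cB)\gg P^n/L$, Theorem~\ref{thm:main} gives $\by\in\Z^n\cap P\cB$ for which $\ell:=F(\by)$ is prime. The point $\bt:=(\ba+M\by)/P$ is congruent to $\bt_p$ modulo $M\Z_p^n$ for $p\in\Sigma$. It lies in $\ba/P+M\cB$, so it is also close to $\bt_\infty$. Finally, $f(\bt)=c\,\ell\,u^{-dD}$.
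\end{proof}

\subsection{Conclusion of the proof}
We use three classical facts about a cyclic extension $K/\Q$ whose Galois group is generated by $\tau$; see \cite[Chs.~V--VII]{CF}.
\begin{enumerate}
\item[(a)] If $p$ is unramified in $K$, every element of $\Z_p^\times$ is a norm from $K\otimes\Q_p$.
\item[(b)] An element of $\Q^\times$ that is a local norm at all places, with at most one exception, is a norm from $K$. This combines the reciprocity law with Hasse's norm theorem.
\item[(c)] Every element of norm $1$ in $K\otimes\Q_v$ equals $\tau(z)/z$ for some $z\in(K\otimes\Q_v)^\times$. This is Hilbert's Theorem~90.
\end{enumerate}
Approximating the elements $z$ in (c) by an element of $K^\times$ shows that $\mathrm N_{K/\Q}(\bx)=1$ satisfies weak approximation. By translation, so does $\mathrm N_{K/\Q}(\bx)=m$ whenever $m\in\Q^\times$ is a norm from $K$.

Suppose that we are given points $(\bt_v,\bx_{1,v},\dots,\bx_{r,v})\in X(\Q_v)$ for all $v$, to be approximated at the places of a finite set $\Sigma$. Enlarge $\Sigma$ so that it is as in Lemma~\ref{lem:approx} and contains every prime that ramifies in some $K_i$. Let $\bt$ be given by the lemma with $D=d_1\cdots d_r$.

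For $v\in\Sigma$ the map $w\mapsto w^D$ is a local homeomorphism of $\Q_v$ at $1$. Hence $f(\bt)=w_v^Df(\bt_v)$ with $w_v$ close to $1$. The vector $w_v^{D/d_i}\bx_{i,v}$ is then close to $\bx_{i,v}$ and has norm $f(\bt)$. For all $p\notin\Sigma$ with at most one exception, $f(\bt)$ is a $p$-adic unit times a $d_i$-th power, so it is a local norm by (a). By (b), each equation $\mathrm N_{K_i/\Q}(\bx_i)=f(\bt)$ has a rational solution. By weak approximation for this equation, it has one close to $w_v^{D/d_i}\bx_{i,v}$ for all $v\in\Sigma$. This proves the Hasse principle and weak approximation for $X$.

Over $\overline\Q$ the variety $X$ is the product of $\{f\neq0\}$ with a torus, so it is smooth and geometrically irreducible. By the implicit function theorem, $U(\Q_v)$ is open and dense in $X(\Q_v)$ for every non-empty Zariski open $U\subset X$, and the same holds for $V$. Zariski density follows. Taking $U$ to be a common open subset of $X$ and $V$ gives Corollary~\ref{cor:model}.\qed

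\section{The proof of Theorem~\ref{thm:main}}\label{s:main}

\subsection{The exponential sum}\label{s:weyl}
In \S\S\ref{s:weyl}--\ref{s:minor}, $f$ is any integer polynomial of degree $d\geq2$, $\cB$ is any box and $P\geq2$. Define
\[
S(\alpha):=\sum_{\bx\in P\cB}\e(\alpha f(\bx)),
\qquad
H(\alpha):=\min_{q\geq1}\max\{q,P^d\|q\alpha\|\},
\qquad
\kappa:=\frac{n-\sigma_f}{(d-1)2^{d-1}},
\]
where $q$ runs over the positive integers. Assumption \eqref{eq:hyp} says that $\kappa>1$. Dirichlet's approximation theorem gives $1\leq H(\alpha)\leq P^{d/2}$.

\begin{proposition}[after Birch]\label{prop:weyl}
For all real $\alpha$ we have $S(\alpha)\ll P^nL^nH(\alpha)^{-\kappa}$.
\end{proposition}

We begin with the shrinking lemma.

\begin{lemma}[Davenport; proof after Bernert]\label{lem:shrink}
Let $\Phi$ be a real symmetric $n\times n$ matrix, and let $\cN_\Phi(Q,\delta)$ count the $\bx\in\Z^n$ with $|\bx|\leq Q$ and $\|\Phi\bx\|\leq\delta$. If $Q\geq1$, $0<\delta\leq1/(4nQ)$ and $0<\eta\leq1$, then
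\[
\cN_\Phi(Q,\delta)\leq(3/\eta)^n\cN_\Phi(\eta Q,\eta\delta).
\]
\end{lemma}

\begin{proof}
To each $\bx$ counted on the left attach the vector $\bu\equiv\Phi\bx\bmod\Z^n$ with $|\bu|\leq\delta$. Let $E\subset\R^{2n}$ be the set of these pairs $(\bx,\bu)$. For two pairs in $E$, the number $\bx\cdot\bu'-\bx'\cdot\bu$ is an integer, because $\Phi$ is symmetric. Its absolute value is at most $2nQ\delta<1$, so it is zero. The span of $E$ is thus isotropic for the standard symplectic form, and has dimension at most $n$.

Give this span the norm $\max\{|\bx|/Q,|\bu|/\delta\}$, so that $E$ lies in the unit ball. Let $E_0$ be a maximal subset of $E$ with mutual distances greater than $\eta$. The balls of radius $\eta/2$ about its points are disjoint and lie in the ball of radius $3/2$. Comparing volumes gives $\#E_0\leq(3/\eta)^n$. Every $(\bx,\bu)\in E$ is within $\eta$ of some $(\bx_0,\bu_0)\in E_0$, and then $\bx-\bx_0$ is counted by $\cN_\Phi(\eta Q,\eta\delta)$.
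\end{proof}

We also use two textbook facts about the common zero set $Z\subset\CC^k$ of a family of non-constant forms.
\begin{enumerate}
\item[(i)] For a linear subspace $\Delta$ we have $\dim Z\leq\dim(Z\cap\Delta)+\operatorname{codim}\Delta$. This is the affine dimension theorem \cite[Prop.~I.7.1]{Har}, since each component of $Z$ contains $\mathbf0$.
\item[(ii)] For $Y\geq1$, the set $Z$ has $O_Z(Y^{\dim Z})$ integer points of norm at most $Y$. Indeed, by Noether normalisation some linear map $Z\to\CC^{\dim Z}$ with integer coefficients has fibres of bounded size.
\end{enumerate}

\begin{proof}[Proof of Proposition~\ref{prop:weyl}]
For $\hh=(\bh_1,\dots,\bh_{d-1})$ put
\[
\Gamma(\hh):=(\bh_1\cdot\nabla)\cdots(\bh_{d-1}\cdot\nabla)\nabla f_0.
\]
Its components $\Gamma_1,\dots,\Gamma_n$ are multilinear forms with integer coefficients. As a function of any one $\bh_j$, the vector $\Gamma(\hh)$ is given by a symmetric matrix. Let $\cN(Y,\delta)$ count the integer $\hh$ with $|\hh|\leq Y$ and $\|\alpha\Gamma(\hh)\|\leq\delta$. Choose an integer $Q$ with $P\leq Q\ll P$ such that the sides of $P\cB$ have length at most $Q/2$, and set $\delta:=1/(4nQ)$.

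\emph{Differencing.} For any box $\mathcal C$ and real polynomial $F$ we have
\[
\Big|\sum_{\bx\in\mathcal C}\e(F(\bx))\Big|^2
=\sum_{\bh}\ \sum_{\bx\in\mathcal C\cap(\mathcal C-\bh)}\e\big(F(\bx+\bh)-F(\bx)\big).
\]
Apply this $d-1$ times to $S(\alpha)$, with Cauchy's inequality between the steps. The last inner sum runs over a box, and its phase is $\alpha\Gamma(\hh)\cdot\bx$ plus a constant. Summing the geometric series gives
\[
\bigg|\frac{S(\alpha)}{P^n}\bigg|^{2^{d-1}}
\ll Q^{-(d-1)n}\sum_{|\hh|\leq Q/2}\ \prod_{i=1}^n\frac1{1+Q\|\alpha\Gamma_i(\hh)\|}.
\]
Cut $(\R/\Z)^n$ into cubes of side $\delta$. At most $\cN(Q,\delta)$ terms have $\alpha\Gamma(\hh)$ in a given cube: fix $\bh_2,\dots,\bh_{d-1}$ and subtract one admissible $\bh_1$ from all of them. The suprema of $\prod_i(1+Q\|y_i\|)^{-1}$ over the cubes have sum $\ll(\sum_{k\leq4nQ}1/k)^n\ll L^n$. Therefore
\[
|S(\alpha)/P^n|^{2^{d-1}}\ll L^nQ^{-(d-1)n}\cN(Q,\delta).
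\]

\emph{Shrinking.} Let $1\leq Y\leq Q$ and $\eta:=Y/Q$. For $j=1,\dots,d-1$ in turn, apply Lemma~\ref{lem:shrink} to $\bh_j$, with the other vectors fixed and with $\eta^{j-1}\delta$ in place of $\delta$. Since $\eta^{d-1}\delta\leq Y^{d-1}P^{-d}$, we obtain
\begin{equation}\label{eq:shrunk}
|S(\alpha)/P^n|^{2^{d-1}}\ll L^nY^{-(d-1)n}\cN(Y,Y^{d-1}P^{-d}).
\end{equation}

\emph{Counting.} Fix $C_0\geq1$ with $|\Gamma(\hh)|\leq C_0|\hh|^{d-1}$ for all $\hh$, and define $Y>0$ by
\[
2C_0Y^{d-1}=H(\alpha).
\]
Then $Y\leq Q$, because $H(\alpha)\leq P^{d/2}\leq P^{d-1}$. If $Y<1$, then $H(\alpha)\ll1$ and the proposition is trivial, so assume that $Y\geq1$. Suppose that some $\hh$ counted in \eqref{eq:shrunk} has $q:=|\Gamma_i(\hh)|\neq0$. Then
\[
\max\{q,P^d\|q\alpha\|\}\leq C_0Y^{d-1}<H(\alpha),
\]
contrary to the definition of $H$. So every counted $\hh$ lies in $Z:=\{\Gamma=\mathbf0\}\subset\CC^{(d-1)n}$.

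As $\Gamma(\bx,\dots,\bx)=(d-1)!\,\nabla f_0(\bx)$, the set $Z$ meets the diagonal $\bh_1=\dots=\bh_{d-1}$ in dimension $\sigma_f$. By (i) we have $\dim Z\leq(d-2)n+\sigma_f$. By (ii), the right side of \eqref{eq:shrunk} is therefore
\[
\ll L^nY^{-(n-\sigma_f)}\ll L^nH(\alpha)^{-2^{d-1}\kappa}.\qedhere
\]
\end{proof}

\subsection{The minor arcs and the complete sums}\label{s:minor}
For $R\geq1$ put
\[
\mathfrak M(R):=\{\alpha\in[0,1]:H(\alpha)\leq R\},
\qquad
\mathfrak m(R):=[0,1]\setminus\mathfrak M(R).
\]
For each $q\leq R$, the set of $\alpha\in[0,1]$ with $\|q\alpha\|\leq RP^{-d}$ has measure at most $2RP^{-d}$. Hence
\begin{equation}\label{eq:measure}
\vol(\mathfrak M(R))\leq2R^2P^{-d}.
\end{equation}
Apply this and Proposition~\ref{prop:weyl} on the sets where $2^jR<H(\alpha)\leq2^{j+1}R$, and sum over $j\geq0$. For any fixed $s>2/\kappa$ we get
\begin{equation}\label{eq:minor}
\int_{\mathfrak m(R)}|S(\alpha)|^s\da\ll P^{sn-d}L^{sn}R^{2-s\kappa}.
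\end{equation}

Next let $q\geq2$ and $\gcd(a,q)=1$. Following Birch, we apply the proposition with $P=q$ and the box $[0,1)^n$. In this case $H(a/q)=q$, since $q^d\|ka/q\|\geq q^{d-1}\geq q$ for $1\leq k<q$. Thus
\begin{equation}\label{eq:complete}
S_{a,q}:=\sum_{\bb\bmod q}\e(af(\bb)/q)\ll q^{n-\kappa}(\log q)^n.
\end{equation}

\subsection{A model for the primes}\label{s:model}
For the rest of \S\ref{s:main}, let $f$ and $\cB$ be as in Theorem~\ref{thm:main} and let $P$ be large. We allow $d=1$, with the same definition of $H$. On $P\cB$ we have
\begin{equation}\label{eq:size}
f_0\asymp P^d,\qquad f-f_0\ll P^{d-1},\qquad\nabla f_0\ll P^{d-1}.
\end{equation}
We may therefore choose $N\asymp P^d$ with $2\leq f\leq N$ on $P\cB$. Let $R:=L^\lambda$, where $\lambda>0$ is a constant to be chosen. For $m\geq2$ define
\[
\Lambda_R(m):=\sum_{q\leq R}\frac{\mu(q)}{\phi(q)}c_q(m),
\qquad
g(m):=\mathbf1_{m\text{ prime}}-\frac{\Lambda_R(m)}{\log m},
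\]
and put $G(\alpha;x):=\sum_{2\leq m\leq x}g(m)\e(\alpha m)$. Then
\begin{equation}\label{eq:split}
\pi_f(P\cB)=\sum_{\bx\in P\cB}\frac{\Lambda_R(f(\bx))}{\log f(\bx)}+\sum_{\bx\in P\cB}g(f(\bx)).
\end{equation}

We use the Siegel--Walfisz theorem \cite[\S22]{Dav} in the following form. For fixed $\lambda,C>0$, uniformly for $2\leq x\leq N$, $q\leq L^\lambda$ and $\gcd(b,q)=1$,
\begin{equation}\label{eq:SW}
\sum_{\substack{p\leq x\\p\equiv b\bmod q}}\log p=\frac{x}{\phi(q)}+O(NL^{-C}).
\end{equation}

\begin{lemma}\label{lem:model}
\leavevmode
\begin{enumerate}
\item For every fixed $C>0$ we have $G(\alpha;x)\ll NL^{-C}$ whenever $H(\alpha)\leq R$ and $x\leq N$.
\item We have $\sum_{2\leq m\leq N}g(m)^2\ll NL$.
\end{enumerate}
\end{lemma}

\begin{proof}
The function $\Lambda_R$ is a combination of the characters $m\mapsto\e(-am/q)$, where $a/q$ runs over the reduced fractions modulo $1$ with $q\leq R$. These fractions are at least $R^{-2}$ apart, and the absolute values of the coefficients $\mu(q)/\phi(q)$ add up to at most $R$. Summing geometric series, we find for each such fraction and all $x\geq2$ that
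\begin{equation}\label{eq:fourier}
\sum_{2\leq m\leq x}\Lambda_R(m)\e(am/q)=\frac{\mu(q)}{\phi(q)}x+O(R^3).
\end{equation}
On the other hand, $c_q(a)=\mu(q)$ and $\sum_{p\mid q}\log p\leq\log q$. So \eqref{eq:SW} gives, for $2\leq x\leq N$,
\begin{equation}\label{eq:primes}
\sum_{p\leq x}(\log p)\e(ap/q)=\frac{\mu(q)}{\phi(q)}x+O(RNL^{-C}).
\end{equation}

If $H(\alpha)\leq R$, then $\alpha=a/q+\theta$ with $a/q$ reduced, $q\leq R$ and $|\theta|\leq RP^{-d}$. The function $\e(\theta t)/\log t$ is bounded on $[2,N]$ and has total variation $O(R)$ there. Subtracting \eqref{eq:fourier} from \eqref{eq:primes} and summing by parts gives $G(\alpha;x)\ll R^2NL^{-C}+R^4$. Since $C$ is arbitrary, this proves (1).

Expanding one factor $\Lambda_R$ and using \eqref{eq:fourier} again, we get
\[
\sum_{2\leq m\leq N}\Lambda_R(m)^2=N\sum_{q\leq R}\frac{\mu(q)^2}{\phi(q)}+O(R^4)\ll N\log R\ll NL,
\]
which implies (2).
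\end{proof}

\subsection{The main term}
Define
\[
T(q):=\frac{\mu(q)}{\phi(q)q^n}\sum_{\bb\bmod q}c_q(f(\bb))
=\frac{\mu(q)}{\phi(q)q^n}\sum_{a\in(\Z/q\Z)^\times}S_{a,q}.
\]
This function is supported on square-free integers, and it is multiplicative by the Chinese remainder theorem. Since $c_p(m)=p\mathbf1_{p\mid m}-1$, we have
\begin{equation}\label{eq:euler}
1+T(p)=1-\frac{p\rho(p)-1}{p-1}=\frac{1-\rho(p)}{1-1/p}.
\end{equation}

\begin{lemma}\label{lem:mainterm}
We have
\[
\sum_{\bx\in P\cB}\frac{\Lambda_R(f(\bx))}{\log f(\bx)}
=\Li_f(P\cB)\sum_{q\leq R}T(q)+O(R^2P^{n-1}).
\]
\end{lemma}

\begin{proof}
By \eqref{eq:size}, on $P\cB$ the function $1/\log f_0$ is bounded, has gradient $O(1/P)$, and differs from $1/\log f$ by $O(1/P)$. Given $q\leq R$ and $\bb\bmod q$, tile $\R^n$ by the cubes $\bx+[0,q)^n$ with $\bx\equiv\bb\bmod q$. There are $O((P/q)^{n-1})$ cubes meeting the boundary of $P\cB$. On each of the $O((P/q)^n)$ cubes inside $P\cB$, the mean of $1/\log f_0$ is $1/\log f(\bx)+O(q/P)$. Hence
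\[
\sum_{\substack{\bx\in P\cB\\\bx\equiv\bb\bmod q}}\frac1{\log f(\bx)}
=\frac{\Li_f(P\cB)}{q^n}+O\big((P/q)^{n-1}\big).
\]
Multiply by $\mu(q)c_q(f(\bb))/\phi(q)$, which has absolute value at most $1$, and sum over $\bb$ and $q$.
\end{proof}

\subsection{Conclusion of the proof}
Suppose first that $d\geq2$, so that $\kappa>1$. Take $\lambda:=(A+n+1)/(\kappa-1)$, so that $R^{1-\kappa}=L^{-A-n-1}$. By orthogonality,
\[
\sum_{\bx\in P\cB}g(f(\bx))=\int_0^1S(\alpha)\overline{G(\alpha;N)}\da.
\]
On $\mathfrak M(R)$ we use the trivial bound $S(\alpha)\ll P^n$, the estimate \eqref{eq:measure}, and Lemma~\ref{lem:model}(1) with $C=A+2\lambda$. These arcs contribute
\[
\ll R^2P^{-d}\cdot P^n\cdot NL^{-C}\ll P^nL^{-A}.
\]
On $\mathfrak m(R)$ we use Cauchy's inequality, \eqref{eq:minor} with $s=2$, Parseval's identity and Lemma~\ref{lem:model}(2). These arcs contribute
\[
\ll P^{n-d/2}L^nR^{1-\kappa}(NL)^{1/2}\ll P^nL^{-A}.
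\]

By \eqref{eq:complete} we have $T(q)\ll q^{-\kappa}(\log q)^n$ for $q\geq2$. The series $\sum_qT(q)$ therefore converges absolutely, as does its Euler product. By \eqref{eq:euler} this is the product in the theorem. Moreover,
\[
\sum_{q>R}|T(q)|\ll R^{1-\kappa}(\log R)^n\ll L^{-A}.
\]
Since $\Li_f(P\cB)\ll P^n$, the theorem follows from \eqref{eq:split} and Lemma~\ref{lem:mainterm}.

If $d=1$, take $\lambda=1$ and suppose that $x_1$, say, has coefficient $k\neq0$ in $f$. Then $S_{a,q}=0$ for $\gcd(a,q)=1$ unless $q\mid k$. So $T(q)=0$ for $q>R$, and Lemma~\ref{lem:mainterm} already gives the required main term. For fixed $x_2,\dots,x_n$, the values $f(\bx)$ are the members of one residue class modulo $|k|$ in a subinterval of $[2,N]$. Detect this class by the characters $\e(am/k)$. As $H(a/k)\leq|k|\leq R$, Lemma~\ref{lem:model}(1) gives $\sum_{x_1}g(f(\bx))\ll PL^{-A}$. Summing over $x_2,\dots,x_n$ completes the proof.\qed

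\section{The proof of Theorem~\ref{thm:sqfree}}\label{s:sqfree}

\subsection{Large square divisors}
Let $U_k$ be the number of $\bx\in\Z^n\cap P\cB$ with $f(\bx)\neq0$ and $k^2\mid f(\bx)$. The quantity to be estimated is $\sum_k\mu(k)U_k$.

\begin{lemma}\label{lem:tail}
There is $\gamma=\gamma(f)\in(0,1]$ such that, for all $J\geq1$, $P\geq2$ and $\varepsilon>0$,
\[
\sum_{J<k\leq2J}U_k\ll P^{n+\varepsilon}J^{-\gamma}.
\]
\end{lemma}

\begin{proof}
Choose $N\asymp P^d$ with $|f|\leq N$ on $P\cB$, and put
\[
W(\alpha):=\sum_{J<k\leq2J}\ \sum_{0<|m|\leq N/k^2}\e(\alpha k^2m).
\]
This sum has $O(N/J)$ terms. If $d=1$, each value of $f$ is taken $O(P^{n-1})$ times, and the lemma follows with $\gamma=1$. Assume now that $d\geq2$, so that $\kappa>2/3$.

Each inner sum is a Dirichlet kernel in $k^2\alpha$ without its constant term, so $\int_0^1|W|\da\ll JL$. Parseval's identity and the divisor bound give $\int_0^1|W|^2\da\ll N^{1+\varepsilon}/J$. By Cauchy's inequality,
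\[
\int_0^1|W(\alpha)|^{3/2}\da\ll N^{1/2+\varepsilon}.
\]
The sum in the lemma equals $\int_0^1S(\alpha)\overline{W(\alpha)}\da$. Take $R:=J^{1/3}$. By \eqref{eq:measure} and the trivial bounds, $\mathfrak M(R)$ contributes $O(P^nJ^{-1/3})$. By H\"older's inequality and \eqref{eq:minor} with $s=3$, the set $\mathfrak m(R)$ contributes
\[
\ll\big(P^{3n-d}L^{3n}R^{2-3\kappa}\big)^{1/3}N^{1/3+\varepsilon}
\ll P^{n+\varepsilon}J^{-(3\kappa-2)/9}.\qedhere
\]
\end{proof}

\subsection{Conclusion of the proof}
The polynomial $f$ has $O(P^{n-1})$ integer zeros in $P\cB$. Splitting into residue classes therefore gives
\begin{equation}\label{eq:Uk}
U_k=\rho(k^2)\vol(\cB)P^n+O(k^2P^{n-1})\qquad(k^2\leq P).
\end{equation}
Comparing this with Lemma~\ref{lem:tail} at $P=(2J)^4$ shows that $\sum_{J<k\leq2J}\rho(k^2)\ll J^{-\gamma/2}$ for all $J\geq1$. Now let $P\geq2$ be arbitrary. Use \eqref{eq:Uk} for $k\leq P^{1/4}$, use Lemma~\ref{lem:tail} on dyadic ranges for larger $k$, and complete the series. This yields
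\[
\sum_k\mu(k)U_k=\vol(\cB)P^n\sum_{k=1}^\infty\mu(k)\rho(k^2)+O(P^{n-\gamma/8}).
\]
The series converges absolutely and $\rho$ is multiplicative, so its sum is $\prod_p(1-\rho(p^2))$.\qed

\end{document}
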